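\documentclass[twocolumn,amsmath,amssymb,aip,pop]{revtex4}

\usepackage{bm}
\usepackage{amsfonts}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\tn}{|\!|\!|}

\begin{document}

\title{Sharp stability limit of a line-tied helical magnetic flux
rope in a finite-pressure plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ideal magnetohydrodynamic stability of the
self-consistent flux rope with the Bennett current profile, a
uniform axial field and anchored ends. It is proved that the rope is
linearly stable against all three-dimensional compressible
perturbations if $\beta_{0}\Phi\le4/\pi$, where $\Phi$ is the twist
angle and $\beta_{0}$ is the excess plasma beta, both taken on the
axis. This criterion involves no expansion and holds for every beta
and aspect ratio. The constant $4/\pi$ cannot be increased. As
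$\beta_{0}\to0$, the critical twist exceeds $4/(\pi\beta_{0})$ by a
relative amount asymptotic to
$[(20/3)\beta_{0}\ln(1/\beta_{0})]^{1/2}$.
\end{abstract}

\maketitle

Twisted magnetic flux ropes are a standard model of solar coronal
loops, and the twist that a rope can sustain limits the energy which
it stores before a flare. Recently, Cheremnykh, Fedun and Lashkin
\cite{CFL} obtained a self-consistent cylindrical equilibrium of a
rope with finite pressure, whose current and pressure have the
Bennett profile \cite{Bennett}. They inferred its stability by
minimizing an energy functional over radial profiles at a fixed
total current. That argument does not test helical displacements,
and we shall see that the infinite column is in fact unstable. A
real loop is stabilized by the anchoring (line-tying) of its ends.
This effect was estimated with trial functions by Raadu \cite{Raadu}
and by Hood and Priest \cite{HP79}, who included a pressure gradient
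and found critical twists typically between $2\pi$ and $6\pi$.
Thresholds of particular profiles were then computed numerically
\cite{HP81,EVH,VdLH,Baty}. Either the kink mode $m=1$ or the
ballooning modes $m\to\infty$ were found to set the limit, the
latter in strongly non-force-free fields \cite{VdLH}. The closest
earlier work is that of Huang, Zweibel and Sovinec \cite{HZS,HBZ}.
For the $m=1$ mode in a pressureless pinch with
$B_{\varphi}\ll B_{z}$, they gave the semi-analytic estimate
$2V_{A}/\Gamma_{0}$ of the critical length and supported it
numerically. Here $V_{A}$ is the Alfv\'{e}n speed and $\Gamma_{0}$
is the largest growth rate of the internal kink in an infinite
column \cite{RDR}. This estimate has no error bound and does not
address other modes, so it cannot guarantee that a given rope is
stable. In this Communication, we prove an explicit stability
criterion for the rope of Ref.~\cite{CFL} which covers all modes and
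all values of the parameters. We show that it is sharp at low beta,
and we find exactly the first correction to it.

We consider, in cylindrical coordinates $r,\varphi,z$, the
equilibrium \cite{CFL} with a uniform field $B_{z}$ and
\begin{equation}
\label{equil}
B_{\varphi}=\frac{B_{\varphi}^{0}r/r_{\ast}}{1+r^{2}/r_{\ast}^{2}},
\quad p=\frac{p_{0}}{(1+r^{2}/r_{\ast}^{2})^{2}}+p_{\infty},
\end{equation}
where $p_{0}=(B_{\varphi}^{0})^{2}/8\pi$ and $p_{\infty}\ge0$. The
plasma fills the layer $|z|<L/2$, and its displacement vanishes on
the plates $z=\pm L/2$. The beta and the twist on the axis are
\begin{equation}
\beta_{0}=\frac{8\pi p_{0}}{B_{z}^{2}}=\epsilon^{2},\quad
\Phi=\frac{\epsilon L}{r_{\ast}},\quad
\epsilon=\frac{B_{\varphi}^{0}}{B_{z}}.
\end{equation}
The rope is called stable if the potential energy $\delta W$ of the
energy principle \cite{Bernstein} is nonnegative for all smooth
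compactly supported displacements that vanish on the plates. Such a
displacement can be continued by zero to a longer rope, so that
stability holds up to a critical twist $\Phi_{c}$ and fails beyond
it. We prove two statements, both valid for any $p_{\infty}$ and any
ratio of specific heats $\gamma$. First, for every $\beta_{0}>0$ the
rope is stable if
\begin{equation}
\label{main1} \beta_{0}\Phi\le 4/\pi .
\end{equation}
Second, as $\beta_{0}\to0$,
\begin{equation}
\label{main2} \Phi_{c}=\frac{4}{\pi\beta_{0}}\left[1+(1+o(1))
\sqrt{\frac{20}{3}\beta_{0}\ln\frac{1}{\beta_{0}}}\right].
\end{equation}

Below, lengths are measured in units of $r_{\ast}$, fields in units
of $B_{z}$, and pressure in units of $B_{z}^{2}/4\pi$. We introduce
\begin{gather}
x=\frac{1}{1+r^{2}},\quad y=1-x=r^{2}x,\quad
\Omega=\frac{B_{\varphi}}{r}=\epsilon x, \nonumber\\
\Lambda=\pi\epsilon^{3}L/4=\pi\beta_{0}\Phi/4 ,
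\end{gather}
so that Eq.~(\ref{main1}) reads $\Lambda\le1$, and it suffices to
prove it for $\Lambda=1$. Note that some restriction on the length
is unavoidable. The Suydam condition \cite{Suydam}, which is
necessary for the stability of an infinite column, has the form
$r(\Omega'/\Omega)^{2}+8p'\ge0$. It is violated wherever
$r^{2}(1+r^{2})<4\beta_{0}$, that is, near the axis for any $B_{z}$.

We start from the energy principle in the form \cite{Bernstein}
\begin{align}
2\delta W=\int\bigl\{&|\mathbf{Q}+\xi_{r}\,\mathbf{j}\times
\mathbf{n}|^{2}+\gamma p|\nabla\cdot\bm{\xi}|^{2}\nonumber\\
&-2|\xi_{r}|^{2}(\mathbf{j}\times\mathbf{n})\cdot
(\mathbf{B}\cdot\nabla)\mathbf{n}\bigr\}\,dV,
\end{align}
where $\mathbf{Q}=\nabla\times(\bm{\xi}\times\mathbf{B})$,
$\mathbf{n}=\mathbf{e}_{r}$ and
$\mathbf{j}=2\epsilon x^{2}\mathbf{e}_{z}$. The harmonics
$\exp(im\varphi)$ decouple, and one may take $m\ge0$. We continue
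all functions by zero beyond the plates and denote by $\|\cdot\|$
and $\langle\cdot,\cdot\rangle$ the $L^{2}$ norm and product in $z$
at fixed $r$. The operators $k=-i\partial_{z}$ and $F=k+m\Omega$ are
treated as Fourier multipliers. With
\[
\xi=\xi_{r},\quad \tau=i(\xi_{\varphi}-B_{\varphi}\xi_{z}),\quad
\chi=[(r\xi)'+m\tau]/r,
\]
the energy of one harmonic is, up to a positive factor,
\begin{align}
\label{W} W=\int_{0}^{\infty}\bigl\{&\|F\xi\|^{2}
+\|F\tau+2\Omega\xi-B_{\varphi}\chi\|^{2}\nonumber\\
&+\|\chi\|^{2}-4\Omega^{2}x\|\xi\|^{2}\bigr\}\,r\,dr+W_{\gamma},
\end{align}
where $W_{\gamma}=\int\gamma p\|\chi+iF\xi_{z}\|^{2}r\,dr\ge0$. Let
$[f]=L^{-1}\int e^{im\Omega z}f\,dz$ be the mean along a field line.
If $f$ vanishes on the plates, then $[Ff]=0$, and the Poincar\'{e},
Wirtinger and Schwarz inequalities for $e^{im\Omega z}f$ give
\begin{gather}
\|f\|\le(L/\pi)\|Ff\|,\label{poincare}\\
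\|f\|^{2}-L|[f]|^{2}\le(L/2\pi)^{2}\|Ff\|^{2},\label{wirtinger}\\
|[f]|^{2}\le(L/12)\|Ff\|^{2}.\label{mean}
\end{gather}

Large values of $\beta_{0}$ can be treated on each field line
separately, in the spirit of Ref.~\cite{dBH}. By
Eq.~(\ref{poincare}), the first term in Eq.~(\ref{W}) dominates the
negative one if $\Phi\le\pi/2$. For $\epsilon\le1$ we have
$1+B_{\varphi}^{2}\le1/x$, so that the second and third terms
together are not less than
$x\|F\tau+2\Omega\xi\|^{2}\ge4\Omega^{2}xL|[\xi]|^{2}$. Then
Eq.~(\ref{wirtinger}) gives stability for $\Phi\le\pi$. These two
bounds imply Eq.~(\ref{main1}) for $\epsilon^{2}\ge4/\pi^{2}$, and
from now on $\epsilon^{2}\le4/\pi^{2}$. In this range the mode $m=0$
is stable for any $L$, since for it
$\int r\|\chi\|^{2}dr\ge\int\|\xi\|^{2}dr/r$, whereas
$4\Omega^{2}xr^{2}\le16\epsilon^{2}/27<1$.

We now consider the modes $m\ge2$. Put $\kappa=-k/m$ and
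$S=1+\kappa^{2}r^{2}$. Following Newcomb \cite{Newcomb}, we minimize
over $\tau$ at each $k$, which can only lower $W$. This replaces the
second and third terms of Eq.~(\ref{W}) by
$\|S^{-1/2}[r(\Omega-\kappa)\xi'-(\Omega+\kappa)\xi]\|^{2}$.
Integrating the cross term by parts, we obtain
\begin{equation}
\label{newcomb}
W\ge\int\left\{X^{2}+(1-m^{-2})Y^{2}-\langle\xi,h\xi\rangle\right\}r\,dr,
\end{equation}
where $X=(r/m)\|S^{-1/2}F\xi'\|$, $Y=\|F\xi\|$ and
\begin{equation}
\label{h} h=\frac{\kappa^{2}r^{2}}{S}\left[4\Omega^{2}x
+\frac{2(\Omega^{2}-\kappa^{2})}{S}-(\Omega-\kappa)^{2}\right].
\end{equation}
For $|\kappa|\le\Omega$ we have
$h\le\kappa^{2}r^{2}(6\Omega^{2}-2\kappa^{2})\le4r^{2}\Omega^{4}$.
For $|\kappa|>\Omega$ we have $h\le4\Omega^{2}xr^{2}\kappa^{2}$,
where $\kappa^{2}\le\Omega^{2}/x+(\Omega-\kappa)^{2}/y$. In both
cases $h\le4r^{2}\Omega^{4}+4\epsilon^{2}F^{2}/m^{2}$, and hence
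\begin{equation}
\label{m2} W\ge\int\left\{X^{2}+\left(\tfrac34-\epsilon^{2}\right)Y^{2}
-4\epsilon^{4}r^{2}x^{4}\|\xi\|^{2}\right\}r\,dr .
\end{equation}
Since $r^{2}x^{4}\le27/256$, Eq.~(\ref{poincare}) with $\Lambda=1$
makes the integrand nonnegative if
$\epsilon^{2}(3/4-\epsilon^{2})\ge27/(4\pi^{4})$. This holds for
$1/8\le\epsilon^{2}\le4/\pi^{2}$.

For $\epsilon^{2}\le1/8$ we use the magnetic shear,
$F'=-2m\epsilon rx^{2}$. Integration of
$(r^{2}x^{2}\langle\xi,F\xi\rangle)'$ over $r$ yields
\begin{align}
\label{shear} 4\epsilon^{4}\!\int r^{3}x^{4}\|\xi\|^{2}dr
=\frac{2\epsilon^{3}}{m}\int\bigl\{&2r^{2}x^{2}\re\langle\xi,F\xi'\rangle
\nonumber\\
&+(r^{2}x^{2})'\langle\xi,F\xi\rangle\bigr\}dr .
\end{align}
Both $F\xi$ and $F\xi'$ vanish outside the layer and have zero mean,
so that the mean of $\xi$ can be subtracted in both products.
Equation (\ref{wirtinger}) then gives
$|\langle\xi,F\xi\rangle|\le(L/2\pi)Y^{2}$. In the first product we
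replace $\xi$ by $\zeta=\xi-[\xi]\exp(-im\Omega z-z_{+})$, where
$z_{+}=\max(|z|-L/2,0)$, and get
$|\langle\xi,F\xi'\rangle|\le(m/r)X\|S^{1/2}\zeta\|$. Here
\begin{align*}
\|S^{1/2}\zeta\|^{2}&\le(1+2B_{\varphi}^{2})\|\zeta\|^{2}
+\tfrac12r^{2}\|F\zeta\|^{2},\\
\|\zeta\|^{2}&\le(L/2\pi)^{2}Y^{2}+|[\xi]|^{2},\\
\|F\zeta\|^{2}&=Y^{2}+|[\xi]|^{2}.
\end{align*}
Using Eq.~(\ref{mean}), $x^{4}(1+2B_{\varphi}^{2})\le1$ and
$r^{2}x^{4}<1/9$, we find
\[
x^{4}\|S^{1/2}\zeta\|^{2}\le\left[\frac{L^{2}}{4\pi^{2}}+\frac{L}{12}
+\frac{12+L}{216}\right]Y^{2}\le\frac98\frac{L^{2}}{4\pi^{2}}Y^{2},
\]
because $L>28.8$ for $\Lambda\ge1$. As $|(r^{2}x^{2})'|\le2r$, the
right-hand side of Eq.~(\ref{shear}) does not exceed
\[
\int\left\{X^{2}+\left(\frac{18\Lambda^{2}}{\pi^{4}}
+\frac{4\Lambda}{\pi^{2}}\right)Y^{2}\right\}r\,dr .
\]
The coefficient of $Y^{2}$ is less than $0.6$ for $\Lambda=1$ and
less than $0.67$ for $\Lambda\le1.1$. By Eq.~(\ref{m2}), all modes
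$m\ge2$ are therefore stable for $\Lambda=1$. For small $\epsilon$
they remain stable up to $\Lambda=1.1$, so that Eq.~(\ref{main2})
concerns only $m=1$.

For $m=1$ we first derive an exact representation of the energy.
Substituting $\tau=r\chi-(r\xi)'$ into Eq.~(\ref{W}) and integrating
the term with $(|\xi|^{2})'$ by parts, we have
\begin{align}
\label{W1} W=\int\bigl\{&r^{3}\|F\xi'-k\chi\|^{2}+r\|\chi\|^{2}
\nonumber\\
&-2r^{2}\re\langle k\xi,(k-\Omega)\chi\rangle\bigr\}dr+W_{\gamma}.
\end{align}
We split the transverse displacement into its solenoidal and
potential parts, $\xi=\xi_{s}+a+b$, where
\[
a=\frac{A}{2r^{2}},\quad A=\int_{0}^{r}s^{2}\chi\,ds,\quad
b=-\frac12\int_{r}^{\infty}\chi\,ds,
\]
and put $\eta=\xi_{s}'$. All these functions vanish on the plates,
and $F\xi'-k\chi=F\eta-2Fa/r+\Omega\chi$. The function $\psi=r(b-a)$
satisfies $\psi'=a+b$, from which it follows that
\begin{gather}
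\int r\|a\|^{2}dr=\int r\|b\|^{2}dr,\label{ab}\\
\int r^{2}\re\langle a+b,\chi\rangle dr
=2\int r(\|a\|^{2}-\|b\|^{2})dr=0.\nonumber
\end{gather}
These relations hold at each $k$, and they reduce the terms of
Eq.~(\ref{W1}) containing only $a$, $b$ and $\chi$ to
$\int r(\|\chi\|^{2}-4\Omega^{2}\|a\|^{2})dr+W_{+}$, where
\[
W_{+}=2\int\bigl\{\|(k+2\Omega)a-\tfrac12B_{\varphi}\chi\|^{2}
+\|kb+\tfrac12B_{\varphi}\chi\|^{2}\bigr\}r\,dr .
\]
After $\xi_{s}$ is integrated by parts, the mixed terms become
\[
2\re\!\int\langle\eta,(k^{2}-F^{2})A+r^{3}\Omega F\chi
-k(\Omega A-J)\rangle\,dr,
\]
where $J=\int_{0}^{r}\Omega'A\,ds$ and
$\Omega A-J=\int_{0}^{r}s^{2}\Omega\chi\,ds$. Inserting $k=F-\Omega$
and changing the order of integration in the part without $F$, we
arrive at
\begin{align}
\label{exact} W=\E+\int\bigl\{&2\re\langle F\eta,M\rangle
+r\|\chi\|^{2}+2r\re\langle\chi,N\rangle\nonumber\\
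&-\Omega^{2}\|A\|^{2}/r^{3}\bigr\}dr+W_{+}+W_{\gamma},
\end{align}
with $\E=\int d\E$, $d\E=r^{3}\|F\eta\|^{2}dr$, and
\begin{align}
M&=\Omega(rA'-3A)+J,\nonumber\\
N&=r\int_{r}^{\infty}\Omega(s)[\Omega(s)+\Omega(r)]\eta(s,z)\,ds.
\label{Ndef}
\end{align}

The term with $M$ is small. An integration by parts and the Hardy
inequality
$\int r^{-n}\|J\|^{2}dr\le4(n-1)^{-2}\int r^{2-n}\|J'\|^{2}dr$ with
$n=3$ and $5$ give, respectively,
\begin{align*}
\int\frac{\Omega^{2}\|rA'-3A\|^{2}}{yr^{3}}dr
&=\epsilon^{2}\!\int xr\|\chi\|^{2}dr\\
&\quad-3\epsilon^{2}\!\int x(1+2y)\frac{\|A\|^{2}}{r^{5}}dr,\\
\int\frac{\|J\|^{2}}{yr^{3}}dr
&\le\epsilon^{2}\!\int xy^{2}(1+3y)\frac{\|A\|^{2}}{r^{5}}dr .
\end{align*}
The quantity $\|M\|^{2}/(yr^{3})$ is bounded by the sum of the two
left-hand integrands with weights $3/2$ and $3$. Moreover,
$\Omega^{2}r^{2}=\epsilon^{2}xy$ and
$3y^{2}(1+3y)+y\le\frac92(1+2y)$ for $0\le y\le1$. Therefore
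\begin{equation}
\label{Mbound} \int\left(\frac{\|M\|^{2}}{yr^{3}}
+\frac{\Omega^{2}\|A\|^{2}}{r^{3}}\right)dr
\le\frac32\epsilon^{2}\!\int r\|\chi\|^{2}dr .
\end{equation}
Let $0<\theta\le1$ be such that
$\lambda=1-3\epsilon^{2}/(2\theta)>0$. Completing squares in
Eq.~(\ref{exact}), we obtain
\begin{equation}
\label{lower} W\ge\int(1-\theta y)\,d\E-\frac{\N}{\lambda},\quad
\N=\int r\|N\|^{2}dr .
\end{equation}

The driving term $\N$ can be estimated in two ways. First,
$\|N\|\le2\epsilon^{2}rxI$, where
$I=\int_{r}^{\infty}x\|\eta\|ds$. For
$V=\int_{0}^{r}s^{3}x^{2}ds\le r^{4}x/4$, the Hardy inequality
$\int V'I^{2}dr\le4\int(V^{2}/V')I'^{2}dr$ and Eq.~(\ref{poincare})
yield
\begin{equation}
\label{N1} \N\le\frac{16\Lambda^{2}}{\pi^{4}\epsilon^{2}}\int xy\,d\E .
\end{equation}
The second estimate rests on the fact that sheared field lines lose
phase with each other, and it is responsible for the constant
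$4/\pi$. We take $v=\Omega(r)$ as the radial coordinate and put
$u(v,z)=e^{ivz}\eta/|\Omega'|$, so that
$d\E=2\epsilon y^{2}\|u_{z}\|^{2}dv$. Let
\begin{equation}
H(v,t;z)=\int_{0}^{v}w(w+v)u(w,z)e^{-iwt}dw .
\end{equation}
Then $N(r,z)=rH(v,z;z)$. For a function $g(z)$ vanishing on the
plates and outside them, we define the quadratic form
\begin{equation}
\label{Delta} \Delta_{t}[g]=\frac{L}{4}\|g_{z}\|^{2}-|g(t)|^{2}
\ge\frac{L}{4}\sin^{2}\!\left(\frac{2t}{L}\right)\|g_{z}\|^{2}.
\end{equation}
The inequality follows from the bound
$|g(t)|^{2}\le(L/4-t^{2}/L)\|g_{z}\|^{2}$ for $|t|\le L/2$. Thus
$\|N\|^{2}=r^{2}\int\{(L/4)\|H_{z}\|^{2}-\Delta_{t}[H]\}dt$. Applying
the Plancherel theorem in $t$ and changing the order of the radial
integrations, we get the identity
\begin{equation}
\label{N2} \N=\Lambda\int R\,d\E-\D,\quad
\D=\iint\Delta_{t}[H]\,r^{3}dr\,dt\ge0,
\end{equation}
where
\begin{align}
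R&=\frac{x^{2}}{y^{2}}\int_{0}^{r}s^{3}[x(s)+x(r)]^{2}ds\label{R}\\
&=\frac{x^{2}}{y^{2}}\left[\frac{y}{2}+\frac{y^{2}}{4}
+\frac{1-2y}{2}\ln(1-y)\right].\nonumber
\end{align}
The last bracket equals
$y^{2}+\sum_{n\ge3}(n+1)y^{n}/[2n(n-1)]$, and the coefficients of
this sum decrease from $1/3$. Hence
\begin{equation}
\label{Rbound} R\le x\left(1-\tfrac23y\right),\quad
R=1-\tfrac53y+O(y^{2}).
\end{equation}
Now put $\Lambda=\theta=1$ and write
$\N/\lambda=\N+(3\epsilon^{2}/2\lambda)\N$ in Eq.~(\ref{lower}). We
apply Eqs.~(\ref{N2}) and (\ref{Rbound}) to the first part and
Eq.~(\ref{N1}) to the second, with the result
\begin{equation}
W\ge\left(\frac23-\frac{24}{\pi^{4}\lambda}\right)\int xy\,d\E .
\end{equation}
This is nonnegative, since $\lambda\ge1-6/\pi^{2}>0.39$ and
$36/\pi^{4}<0.37$. The proof of the criterion (\ref{main1}) is
complete.

We turn to Eq.~(\ref{main2}). Let $\epsilon\to0$,
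$\ell=\ln(1/\epsilon)$ and $\Lambda=1+\mu\epsilon\ell^{1/2}$ with a
fixed $\mu>0$. We have to show that the rope is unstable for
$\mu>\mu_{c}$ and stable for $\mu<\mu_{c}$, where
$\mu_{c}=(40/3)^{1/2}$. In what follows $C$ and $c$ are positive
constants independent of $\epsilon$.

To prove instability we construct a displacement concentrated near
the midplane, as were the marginal modes computed in
Ref.~\cite{HZS}. Take $u=g(v)T(z)$, where $T=\max(1-2|z|/L,0)$ and
$g(v)=g_{0}((v-v_{0})/d)$. Here $g_{0}\ge0$ is a fixed smooth bump
supported in $[-1,1]$, and
\[
v_{0}=\epsilon(1-y_{0}),\quad y_{0}=\epsilon(6\ell/5)^{1/2},\quad
d=\epsilon y_{0}\ell^{-1/4}.
\]
Then $\E=(1+o(1))(8\epsilon y_{0}^{2}/L)\int g^{2}dv$ and
$H=T(z)n(v,t)$, with
$\Delta_{t}[T]=1-T(t)^{2}\le\min(1,4|t|/L)$. We have
$|n|\le C\epsilon^{2}d$, and two integrations by parts give
$|n|\le2v^{2}g(v)/|t|+C\epsilon^{2}/(t^{2}d)$. Using the first bound
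for $|t|<1/d$ and the second one for $|t|>1/d$, we find
\[
\int\Delta_{t}[H]dt\le\frac{\epsilon^{4}}{L}
\left[32g(v)^{2}\ln(Ld)+C\right].
\]
Since $H=0$ for $v<v_{0}-d$, $r^{3}dr=y\,|dv|/(2\epsilon x^{3})$ and
$\ln(Ld)=(1+o(1))\ell$, it follows that
\begin{equation}
\label{Dupper}
\D\le\left[2\epsilon^{2}\ell/y_{0}+o(\epsilon\ell^{1/2})\right]\E .
\end{equation}
We choose $\chi=-N+2[N]Te^{-ivz}$. Together with $\eta$, this
determines $\xi$ and $\tau$. Since $[\chi]=0$, the equation
$iF\xi_{z}=-\chi$ has a solution vanishing on both plates, and then
$W_{\gamma}=0$. The displacement is Lipschitz and decays as
$r^{-2}$, so it can be smoothed and cut off with an arbitrarily
small change in $W$.

The other terms of Eq.~(\ref{exact}) are negligible. The Fourier
transform of $T$ is nonnegative and has integral $2\pi$. This gives
$|[N]|\le C\epsilon^{2}r/L$, so that
$\int r\|\chi+N\|^{2}dr\le C\epsilon^{4}y_{0}^{2}/L
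=O(\epsilon\ell^{-1/4})\E$. Further,
$\int r\|\chi\|^{2}dr\le C\E$. As $|T'|$ and the frequencies in $n$
are at most $\epsilon$, we also have
$\int r\|k\chi\|^{2}dr\le C\epsilon^{2}\E$. By Eq.~(\ref{Mbound}),
the term with $M$ is $O(\epsilon y_{0}^{1/2})\E$. The function
$\chi$ is supported in $r^{2}\le Cy_{0}$, and the Hardy inequality
$\int r\|a\|^{2}dr\le\frac14\int r^{3}\|\chi\|^{2}dr$ together with
Eq.~(\ref{ab}) gives $W_{+}=O(\epsilon^{2}y_{0})\E$. Thus
$W\le\E-\N+o(\epsilon\ell^{1/2})\E$. From Eqs.~(\ref{N2}),
(\ref{Rbound}) and (\ref{Dupper}) we obtain
\begin{align}
\frac{W}{\E}&\le1-\Lambda+\frac53y_{0}
+\frac{2\epsilon^{2}\ell}{y_{0}}+o(\epsilon\ell^{1/2})\nonumber\\
&=(\mu_{c}-\mu+o(1))\,\epsilon\ell^{1/2},
\end{align}
which is negative for $\mu>\mu_{c}$.

To prove stability we need lower bounds on $\D$ for an arbitrary
displacement. Put $y_{1}=\epsilon/\ell$ and $y_{2}=\epsilon\ell$.
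For the region $y<y_{1}$ the inequality (\ref{Delta}) is sufficient.
Indeed, $4\sin^{2}(2t/L)=|e^{4it/L}-1|^{2}$, and by the Plancherel
theorem this factor corresponds to the difference between the
function $w(w+v)u_{z}$, truncated at $w=v$, and its shift by $4/L$.
On the interval $v-4/L<w<v$ only one of the two is nonzero.
Therefore $\D\ge(\Lambda/4)\int R_{1}d\E$, where $R_{1}$ is given by
the integral in Eq.~(\ref{R}) restricted to
$\Omega(s)-\Omega(r)<4/L$. For small $y$ we have
$R_{1}\ge c\min(1,\epsilon^{2}/y)$, whence
\begin{equation}
\label{D1} \D\ge c\,\epsilon\ell\int_{y<y_{1}}d\E .
\end{equation}

For $y_{1}\le y\le y_{2}$ we use the fact that $\Delta_{t}[g]$
cannot be small at two distant points. Let $\|g_{z}\|=1$. For
$|t|\le L/2$ we can write $g(t)=\langle e_{t},g_{z}\rangle$, where
$e_{t}=\frac12\mathrm{sgn}(t-z)$ for $|z|<L/2$. These functions
satisfy $\langle e_{t},e_{t'}\rangle=L/4-\delta/2$ with
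$\delta=|t-t'|$, and $4\Delta_{t}/L$ is the squared sine of the
angle between $g_{z}$ and $e_{t}$. The triangle inequality for the
sines of angles between lines gives
\begin{equation}
\label{triangle}
\Delta_{t}^{1/2}+\Delta_{t'}^{1/2}\ge[\delta(1-\delta/L)]^{1/2},
\quad\delta\le L .
\end{equation}
This remains true if a point lies outside the layer, where
$\Delta_{t}=L/4$. With $t_{0}=\ell^{2}/\epsilon^{2}$ it follows
that, uniformly in $t'$ and $g$,
\begin{equation}
\label{log} \int\frac{\Delta_{t}[g]\,dt}{(t-t')^{2}+t_{0}^{2}}
\ge(2-o(1))\,\ell\,\|g_{z}\|^{2}.
\end{equation}
If $\Delta_{t}\ge2t_{0}\ell$ throughout $|t-t'|\le t_{0}$, this
interval alone contributes $\pi\ell$. Otherwise it contains a point
with $\Delta_{t}<2t_{0}\ell$, and Eq.~(\ref{triangle}) gives
$\Delta_{t}\ge(1-o(1))|t-t'|$ for
$t_{0}\ell^{2}\le|t-t'|\le L/\ell$. This range contributes
$(2-o(1))\ln(L/t_{0}\ell^{3})=(2-o(1))\ell$.

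Now let $\rho=r^{3}/|\Omega'|=y/(2\epsilon x^{3})$, so that
$\D=\iint\rho\,\Delta_{t}[H]\,dv\,dt$. Choose a cutoff
$0\le\sigma(v)\le\rho^{1/2}$ which equals $\rho^{1/2}$ for
$y_{1}\le y\le y_{2}$, vanishes outside $y_{1}/2\le y\le2y_{2}$, and
satisfies $|\sigma_{v}|\le C\rho^{1/2}/(\epsilon y_{1})$. For a
function $G(v,t;z)$ with Fourier transform $\hat{G}(\omega,t;z)$ in
$v$, we introduce the seminorm
\[
\tn G\tn^{2}=\frac{1}{2\pi}\iint
\frac{\Delta_{t}[\hat{G}]}{\omega^{2}+t_{0}^{2}}\,d\omega\,dt .
\]
Both $\tn G_{v}\tn^{2}$ and $t_{0}^{2}\tn G\tn^{2}$ are at most
$\iint\Delta_{t}[G]dv\,dt$. Differentiating $H$, we have
\begin{equation}
\label{diff}
2\sigma v^{2}u\,e^{-ivt}=(\sigma H)_{v}-\sigma_{v}H-\sigma H_{1},
\end{equation}
where $H_{1}=\int_{0}^{v}wu\,e^{-iwt}dw$. The seminorms of the first
two terms on the right do not exceed $\D^{1/2}$ and
$C\D^{1/2}/\ell$. For the third one,
\[
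\tn\sigma H_{1}\tn^{2}\le\frac{\pi L}{2t_{0}^{2}}
\int\sigma^{2}\!\int_{0}^{v}w^{2}\|u_{z}\|^{2}dw\,dv
\le C\epsilon^{2}\E,
\]
because $\int_{v>w}\sigma^{2}dv\le Cy(w)^{2}$. For the left-hand
side we put $t'=\omega+t$ and apply Eq.~(\ref{log}). Its squared
seminorm is then at least
$(2-o(1))\ell\int4\sigma^{2}v^{4}\|u_{z}\|^{2}dv$. Since
$4\rho v^{4}\|u_{z}\|^{2}dv=\epsilon^{2}x\,d\E/y$, we conclude that
\begin{equation}
\label{D2} \D\ge(2-o(1))\,\epsilon^{2}\ell
\int_{y_{1}\le y\le y_{2}}\frac{d\E}{y}-C\epsilon^{2}\ell\,\E .
\end{equation}

Finally, we take $\theta=1/\ell$ in Eq.~(\ref{lower}), so that
$1/\lambda=1+O(\epsilon^{2}\ell)$. Equations (\ref{N2}) and
(\ref{Rbound}) give
\[
W\ge\D+\int\left[\left(\tfrac53-\theta\right)y-\tfrac23y^{2}
-(\mu+o(1))\epsilon\ell^{1/2}\right]d\E .
\]
We bound $\D$ by the sum of Eqs.~(\ref{D1}) and (\ref{D2}) with the
weights $\ell^{-1/4}$ and $1-\ell^{-1/4}$. For $y<y_{1}$ the
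resulting coefficient of $d\E$ is positive owing to the term
$c\epsilon\ell^{3/4}$. For $y>y_{2}$ it is positive because
$y\gg\epsilon\ell^{1/2}$. In between it is at least
\begin{align*}
(1-o(1))&\left(\frac53y+\frac{2\epsilon^{2}\ell}{y}\right)
-(\mu+o(1))\epsilon\ell^{1/2}\\
&\ge(\mu_{c}-\mu-o(1))\,\epsilon\ell^{1/2}.
\end{align*}
Thus $W\ge0$ for $\mu<\mu_{c}$. As $\ell=\frac12\ln(1/\beta_{0})$,
Eq.~(\ref{main2}) is proved.

Let us compare these results with earlier ones. In an infinite
column, the internal kink resonant at $r_{s}$ grows at the rate
$\Gamma=\pi\int_{0}^{r_{s}}rh\,dr/(r_{s}^{3}|\Omega'(r_{s})|)$ in
units of $V_{A}/r_{\ast}$ \cite{RDR}, where $h$ is taken from
Eq.~(\ref{h}) with $S=1$ and $\kappa=\Omega(r_{s})$. For the present
rope this gives $\Gamma=\pi\epsilon^{3}R(r_{s})/2$, whose supremum
is approached as $r_{s}\to0$. Inserting this value formally into the
estimate of Ref.~\cite{HZS} reproduces the leading term of
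Eq.~(\ref{main2}). However, the thin-layer theory behind $\Gamma$
fails at the axis, which is also where the Suydam condition is
violated. Equation (\ref{main1}) shows that this value is
nevertheless a rigorous lower bound at any beta and aspect ratio,
and that no ballooning or other mode becomes unstable below it.
Equation (\ref{main2}) shows that it underestimates the threshold by
a relative amount of order $\epsilon\ell^{1/2}$. The correction
comes from the competition between the outward decrease of the drive
and the finite width of the sheared layer, and the optimal layer
lies at
$r^{2}/r_{\ast}^{2}\simeq[(3/5)\beta_{0}\ln(1/\beta_{0})]^{1/2}$.

In terms of the safety factor $q_{0}=2\pi/\Phi$ used in
Ref.~\cite{CFL}, Eq.~(\ref{main1}) is the beta limit
$\beta_{0}\le2q_{0}/\pi^{2}$. For a rope of given length it reads
\begin{equation}
\Phi\le(4/\pi)^{1/3}(L/r_{\ast})^{2/3},
\end{equation}
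in agreement with the scaling found in Ref.~\cite{HZS}. For example,
a rope with $L=100r_{\ast}$ is stable at least up to $\Phi=7.4\pi$,
far above the Kruskal--Shafranov value $2\pi$. The criterion remains
sufficient if a conducting side wall is added, but it does not apply
to a periodic cylinder. The results concern linear ideal stability.
The exact threshold at $\beta_{0}\sim1$ is not determined here, and
the $o(1)$ term in Eq.~(\ref{main2}) may decrease slowly.

In conclusion, the self-consistent finite-pressure rope is unstable
as an infinite column, but with anchored ends it is stable against
all ideal perturbations whenever $\beta_{0}\Phi\le4/\pi$. The proof
uses the full compressible energy principle with no small parameter.
At low beta the $m=1$ mode is the first to become unstable, the
constant $4/\pi$ is sharp, and the first two terms of the critical
twist are given by Eq.~(\ref{main2}).

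\end{document}
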